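# Sudden falls in the number of priors behind a worst-case quantile

Claude

*Autonomous unpublished manuscript*

## Abstract

A worst-case quantile evaluates a loss by its largest quantile over a set of priors. The same evaluation can be generated at different tail levels, and the least number of priors it needs varies with the level. Assa (2026) found examples in which this number falls by one or two and asked whether it can fall by more. We show that it can fall from any positive integer to any smaller one at a single level. With $m$ states, the largest fall is of exact order $2^m/\sqrt m$, and a fall of this order can end at one prior. A fall to one prior can occur at a given level if and only if that level is rational and different from $1/2$.

## 1. Introduction

An analyst who does not trust a single probability distribution can evaluate a loss by its worst-case quantile. She fixes a set of priors and a tail level $\alpha$, computes the Value-at-Risk under each prior, and reports the largest value. This rule treats an event as significant if *some* prior gives it probability above $\alpha$, and as negligible if *all* priors give it probability at most $\alpha$.

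The evaluation depends only on which events are negligible. It therefore identifies neither the priors nor the level. A natural measure of how much ambiguity it involves is the least number of priors that generate it at a given level. This paper asks how sensitive that number is to the level.

Assa (2026) showed that the number can fall when the level rises. In his examples it falls from 3 to 2, or from 4 to 2 at a single level. The first open question of his paper asks whether it can fall by more than two.

We answer this question and determine how large a fall can be. Any classification of events can be described in a wasteful way, with one prior for each minimal significant event. It can also be described in an economical way, as a union of as few weighted voting rules as possible. Our main theorem adds a fixed number of states to an arbitrary classification. In the enlarged problem, the wasteful count is forced just below a prescribed level, and the economical count suffices just above it.

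It follows that every fall from one positive integer to a smaller one occurs. It also follows that a weighted majority rule on $m$ states can need exponentially many priors at level $1/3$ and only one at slightly higher levels. This fall is the largest possible up to a constant factor.

We then identify the levels at which ambiguity can disappear in this way. They are the rational levels other than $1/2$. The exception comes from the duality between an event and its complement. At level $1/2$, the number of priors can fall from arbitrarily large values to two, but never to one.

Section 2 gives the definitions and the benchmark bounds. Section 3 states the main results and explains the construction. Section 4 discusses a restriction that holds across levels, and Section 5 reviews related work. The Appendix contains the proofs.

## 2. Preliminary

### 2.1. Framework

Let $\Omega$ be a finite set of states. For $w\in\mathbb R^\Omega$ and $E\subseteq\Omega$, write $w(E)$ for the sum of the coordinates of $w$ in $E$. A *prior* is a probability distribution on $\Omega$.

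A *binary capacity* is a monotone function $v:2^\Omega\to\{0,1\}$ with $v(\emptyset)=0$ and $v(\Omega)=1$. An event $E$ is *null* if $v(E)=0$. Let $\mathcal M(v)$ be the collection of minimal non-null events. We say that $v$ has *no dummy state* if every state belongs to a member of $\mathcal M(v)$.

For a loss $f:\Omega\to\mathbb R$, a prior $Q$ and a level $\alpha\in(0,1)$, let

$$
I_v(f)=\inf\{x: v(\{f\ge x\})=0\},\qquad \mathrm{VaR}^Q_\alpha(f)=\inf\{x:Q(\{f\ge x\})\le\alpha\}.
$$

The functional $I_v$ is called a *Choquet quantile*. A nonempty set $\mathcal P$ of priors *represents $v$ at level $\alpha$* if

$$
I_v=\sup_{Q\in\mathcal P}\mathrm{VaR}^Q_\alpha .
$$

Let $k(v,\alpha)$ be the least size of such a set, with $k(v,\alpha)=\infty$ if none exists.

### 2.2. Basic Bounds and a Benchmark Result

A prior $Q$ is *admissible at $\alpha$* if $Q(E)\le\alpha$ for every null event $E$. It *covers* an event $E$ at $\alpha$ if $Q(E)>\alpha$.

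A binary capacity is *weighted* if there are $w\in\mathbb R_+^\Omega$ and $r\ge0$ such that its non-null events are exactly those with $w(E)>r$. The *codimension* $\operatorname{cod}(v)$ is the least number of weighted capacities whose pointwise maximum is $v$.

**THEOREM 1** (Lemma 2.2 and Theorem 4.1(a) of Assa (2026)). *A set of priors represents $v$ at level $\alpha$ if and only if all its members are admissible at $\alpha$ and every non-null event is covered at $\alpha$ by some member. If such a set exists, then $k(v,\alpha)\le|\mathcal M(v)|$.*

Each prior in a representation defines a weighted rule. Hence, whenever $k(v,\alpha)$ is finite,

$$
\operatorname{cod}(v)\le k(v,\alpha)\le|\mathcal M(v)|. \tag{1}
$$

The following elementary fact allows us to speak of jumps.

**PROPOSITION 1.** *The function $k(v,\cdot)$ has finitely many discontinuities, all at rational levels.*

For positive integers $p>q$, we say that $k(v,\cdot)$ ***falls from $p$ to $q$ at $\bar\alpha$*** if, for some $\eta>0$, it equals $p$ on $(\bar\alpha-\eta,\bar\alpha)$ and $q$ on $(\bar\alpha,\bar\alpha+\eta)$.

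## 3. Levels and the Number of Priors

### 3.1. The Size of a Fall

The two bounds in (1) can be far apart. Our main theorem turns the whole gap between them, for any given capacity, into a jump at one level.

**THEOREM 2.** *Let $\bar\alpha=c/(c+s)$, where $c$ and $s$ are distinct positive integers. Let $u$ be a binary capacity with no dummy state on a set of $n$ states. Then there exist $\eta>0$ and a binary capacity $v$ on*

$$
n+\binom{c+s+2}{c}+\binom{c+s+2}{s}
$$

*states such that*

$$
k(v,\alpha)=\begin{cases}|\mathcal M(u)|&\text{if }\ \bar\alpha-\eta<\alpha\le\bar\alpha,\\[2pt] \operatorname{cod}(u)&\text{if }\ \bar\alpha<\alpha<\bar\alpha+\eta.\end{cases}
$$

*Moreover, $k(v,\alpha)\ge|\mathcal M(u)|$ for all $\alpha\le\bar\alpha$.*

The number of added states does not depend on $u$. For $\bar\alpha=1/3$ it is fifteen. For example, let $u$ be defined on four states, with an event non-null if it has at least two elements. The theorem then gives a fall from 6 to 1 on nineteen states, which already answers Assa's question.

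The first corollary shows that the endpoints of a fall are unrestricted.

**COROLLARY 1.** *For all integers $p>q\ge1$ and every rational $\bar\alpha\in(0,1)\setminus\{1/2\}$, there is a binary capacity $v$ such that $k(v,\cdot)$ falls from $p$ to $q$ at $\bar\alpha$.*

The second determines the largest fall for a given number of states, up to a constant factor.

**COROLLARY 2.** *For every $m\ge17$, there is a weighted capacity $v$ on $m$ states such that $k(v,\cdot)$ falls from*

$$
\binom{m-15}{\lfloor(m-15)/2\rfloor}
$$

*to $1$ at level $1/3$. Conversely, for every binary capacity on $m$ states, any two finite values of $k$ differ by less than $\binom{m}{\lfloor m/2\rfloor}$. Hence, the largest fall on $m$ states is $\Theta(2^m/\sqrt m)$.*

We now explain the construction. Let $Z$ be the state space of $u$. We add a set $B$ of states that carries almost all the probability. A reference prior on $B$ gives probability exactly $\bar\alpha$ to a short list of events $B_0,B_1,\dots,B_t$ and to no others. Under priors near the reference prior, the states in $Z$ matter only for breaking these ties.

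The tie at $B_0$ is broken by $u$. The other ties are broken so that the budget for probability on $Z$ is tight. A prior can put all of its mass on $Z$ into one minimal non-null event $S$ of $u$. Removing a state from $S$ then loses a definite amount of probability, and this margin lets the prior cover $B_0\cup S$ at a level below $\bar\alpha$.

To cover a second event $B_0\cup S'$, the prior must also put mass outside $S$. A counting identity shows that this uses up the whole margin. Thus, at levels up to $\bar\alpha$, no prior covers two such events.

Above $\bar\alpha$, there is spare probability. Any weighted rule on $Z$ can be scaled down until it fits within this allowance, however small the allowance is. All the economical descriptions of $u$ therefore become available at once.

### 3.2. The Location of a Fall

Theorem 2 excludes the level $1/2$. The next result shows that the exclusion is necessary and describes what can happen there.

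**THEOREM 3.** *Let $\bar\alpha\in(0,1)$.*

*(i) There is a binary capacity $v$ such that $k(v,\cdot)$ falls to $1$ at $\bar\alpha$ if and only if $\bar\alpha$ is rational and $\bar\alpha\ne1/2$.*

*(ii) For every $p\ge3$, there is a binary capacity $v$ such that $k(v,\cdot)$ falls from $p$ or $p+1$ to $2$ at $1/2$.*

To see the obstruction, suppose that $v$ is representable at some level below $1/2$. Then an event and its complement cannot both be null. If one prior represents $v$ at a level above $1/2$, it gives the complement of every null event probability above $1/2$. Every null event then has probability below $1/2$, so the same prior already works below $1/2$.

## 4. Discussion

Falls are unrestricted, but the values of $k$ at three levels are related.

**PROPOSITION 2.** *For every binary capacity $v$ and all levels $\alpha<\beta<\gamma$,*

$$
k(v,\beta)\le k(v,\alpha)\,k(v,\gamma).
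$$

In particular, suppose that one prior suffices at some level. Then $k(v,\cdot)$ is nonincreasing to the left of that level and nondecreasing to its right. Every weighted capacity therefore has a valley-shaped profile. Corollary 2 shows that the left side of the valley can be a single step whose height is within a constant factor of the general upper bound.

We have not optimized the number of added states. We do not determine the least number of states that permits a fall by three, or the best constant in Corollary 2. The other open questions of Assa (2026) are not addressed here.

## 5. Literature

Quantiles with respect to capacities were characterized through ordinal invariance by Chambers (2007). Liu, Mao, and Wang (2026) developed them as Choquet quantiles and showed that every worst-case Value-at-Risk is of this form.

The closest work is Assa (2026). He described the levels at which a Choquet quantile on a finite space is a worst-case Value-at-Risk, and he introduced $k(v,\alpha)$. His Proposition 4.11 gives falls by one and two, and his Proposition 4.14 gives a fall for a weighted capacity. Theorem 2 and its corollaries settle the first question in his Section 7. From his paper, our proofs use only Theorem 1.

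A binary capacity is a simple game, and $k(v,\alpha)$ is a version of its codimension in which all weight vectors have the same total and the same quota. For codimension, see Freixas and Marciniak (2010) and Kurz, Molinero, Olsen, and Serna (2016). Our lower bound is a trading argument in the style of Taylor and Zwicker (1992, 1999). Here the trade also involves the whole state space, which makes the bound depend on the level. The proof of Lemma 1 includes the standard argument classifying Boolean affine functions on subsets of a fixed size; see Filmus and Ihringer (2019).

## APPENDIX

### A.1. Proof of Proposition 1

For a collection $\mathcal E$ of non-null events, let $\Lambda(\mathcal E)$ be the set of levels at which some admissible prior covers every member of $\mathcal E$. This set is the projection of a set of pairs $(Q,\alpha)$ defined by finitely many weak and strict linear inequalities with integer coefficients. By Fourier–Motzkin elimination, it is empty or an interval with rational endpoints.

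By Theorem 1, $k(v,\alpha)$ depends only on which of the finitely many sets $\Lambda(\mathcal E)$ contain $\alpha$. ∎

### A.2. Proof of Theorem 2

Steps 1–3 are stated for all pairs of positive integers $(c,s)\neq(1,1)$, because the case $c=s=2$ is needed for Theorem 3. Throughout, $\bar\alpha=c/(c+s)$.

**Step 1: The added states.** Let $t=c+s+2$ and $T=\{1,\dots,t\}$. Let $L$ be the collection of $c$-element subsets of $T$, and let $U$ be the collection of $(c+2)$-element subsets. The set of added states is $B=L\cup U$, so $|B|=\binom tc+\binom ts$. Define

$$
B_0=U,\qquad B_i=\{K\in B:i\in K\}\quad(i\in T).
$$

A member of $L$ lies in $c$ of the events $B_1,\dots,B_t$, and a member of $U$ lies in $c+2$ of them. Thus, for every $d\in\mathbb R^B$,

$$
\sum_{i=1}^t d(B_i)=c\,d(B)+2\,d(B_0). \tag{2}
$$

**LEMMA 1.**

*(a) The indicators of $B_0,\dots,B_t$ are linearly independent.*

*(b) There is a strictly positive $\omega\in\mathbb R^B$ with $\omega(B_i)=1$ for $i=0,\dots,t$ and $\omega(B)=1/\bar\alpha$ that has the following property. If $C\subseteq B$ and $\omega(C)=1$, then either $C=B_i$ for some $i$, or $c=s$ and $C=B\setminus B_i$ for some $i$.*

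*Proof.* For $\lambda=(\lambda_0,\dots,\lambda_t)$ and $J\subseteq T$, write $\lambda(J)=\sum_{i\in J}\lambda_i$. The function $\sum_{i=0}^t\lambda_i\mathbf 1_{B_i}$ equals $\lambda(K)$ at $K\in L$ and $\lambda_0+\lambda(K)$ at $K\in U$.

(a) Suppose that this function vanishes. Exchanging one element of a $c$-element set shows that $\lambda_1=\dots=\lambda_t$. The common value is then zero, and so is $\lambda_0$.

(b) Consider the affine space

$$
\mathcal A=\{\omega\in\mathbb R^B:\omega(B_i)=1\text{ for }i=0,\dots,t\}.
$$

By (2), every $\omega\in\mathcal A$ has $\omega(B)=(c+s)/c=1/\bar\alpha$. The space contains a strictly positive point: spread mass $1$ uniformly on $U$ and mass $s/c$ uniformly on $L$. Each $B_i$ with $i\in T$ then has mass $(c+2)/t+s/t=1$.

Finitely many proper affine subspaces cannot cover a nonempty relatively open subset of $\mathcal A$. Hence, we can choose a strictly positive $\omega\in\mathcal A$ such that $\omega(C)=1$ holds only if this equation holds throughout $\mathcal A$. For such an event $C$,

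$$
\mathbf 1_C=\sum_{i=0}^t\lambda_i\mathbf 1_{B_i}\qquad\text{with}\qquad\sum_{i=0}^t\lambda_i=1.
$$

The value of this function at $K\in U$ is $1-\lambda(T\setminus K)$. Therefore,

$$
\lambda(J)\in\{0,1\}\quad\text{for all }J\subseteq T\text{ with }|J|\in\{c,s\}. \tag{3}
$$

Let $\ell=\max\{c,s\}$, so that $2\le\ell\le t-3$. Exchanging one element of an $\ell$-element set gives $\lambda_i-\lambda_j\in\{-1,0,1\}$ for all $i,j\in T$. Hence, there are a number $\theta$ and a proper subset $I$ of $T$ such that $\lambda_i=\theta+\mathbf 1_I(i)$ for all $i\in T$.

If $2\le|I|\le t-2$, we can replace two elements of $I$ in a suitable $\ell$-element set by two elements outside $I$. This changes its $\lambda$-value by two, contradicting (3). Three cases remain.

- Suppose that $I=\emptyset$. Then $c\theta,s\theta\in\{0,1\}$. Either $\theta=0$ and $C=B_0$, or $c=s$, $\theta=1/c$ and $C=B\setminus B_0$.
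- Suppose that $I=\{i\}$. Both $c\theta$ and $c\theta+1$ occur in (3). Thus $\theta=0$ and $C=B_i$.
- Suppose that $I=T\setminus\{i\}$. Both $c(\theta+1)-1$ and $c(\theta+1)$ occur in (3), so $c(\theta+1)=1$. Likewise, $s(\theta+1)=1$. Thus $c=s$ and $C=B\setminus B_i$. ∎

**Step 2: The capacity and the lower bounds.** Let $Z$ be the state space of $u$, taken disjoint from $B$, and let $\Omega=B\cup Z$. For $S\subseteq Z$, define

$$
v(B_i\cup S)=\begin{cases}u(S)&\text{if } i\in\{0,1\},\\ 0&\text{if } 2\le i\le c+2,\\ \mathbf 1[S\ne\emptyset]&\text{if } c+3\le i\le t.\end{cases}
$$

For every other $C\subseteq B$, let $v(C\cup S)=1$ if and only if $\omega(C)\ge1$.

This function is monotone in $S$. It is monotone in $C$ because $v(C\cup S)=1$ implies $\omega(C)\ge1$, and every proper superset of $C$ then has $\omega$-mass above $1$. Also, $v(\emptyset)=0$ and $v(\Omega)=1$. Thus $v$ is a binary capacity.

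We first prove that

$$
k(v,\alpha)\ge|\mathcal M(u)|\qquad\text{for all }\alpha\le\bar\alpha. \tag{4}
$$

Suppose that a prior $Q$ is admissible at $\alpha$ and covers both $B_0\cup S$ and $B_0\cup S'$, where $S,S'\in\mathcal M(u)$ are distinct. Take $j\in S\setminus S'$. The following $t$ events are null:

$$
B_1\cup(S\setminus\{j\}),\qquad B_i\cup Z\quad(2\le i\le c+2),\qquad B_i\quad(c+3\le i\le t).
$$

Add their probabilities and apply (2). Since $Q(B)+Q(Z)=1$ and $S'\subseteq Z\setminus\{j\}$,

$$
\begin{aligned}
t\alpha&\ge cQ(B)+2Q(B_0)+Q(S\setminus\{j\})+(c+1)Q(Z)\\
&=c+2Q(B_0)+Q(S)+Q(Z\setminus\{j\})\\
&\ge c+Q(B_0\cup S)+Q(B_0\cup S')\\
&>c+2\alpha .
\end{aligned}
$$

Thus $\alpha>c/(t-2)=\bar\alpha$. For $\alpha\le\bar\alpha$, the non-null events $B_0\cup S$ with $S\in\mathcal M(u)$ therefore need distinct priors. This proves (4).

Next, we prove that

$$
k(v,\alpha)\ge\operatorname{cod}(u)\qquad\text{for all }\alpha. \tag{5}
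$$

If $\mathcal P$ represents $v$ at $\alpha$, then $u(S)=1$ if and only if $Q(S)>\alpha-Q(B_0)$ for some $Q\in\mathcal P$. The quotas $\alpha-Q(B_0)$ are nonnegative because $B_0$ is null. After discarding rules that accept no event, we have written $u$ as the maximum of at most $|\mathcal P|$ weighted capacities. This proves (5).

**Step 3: Lifting weights on $Z$ to priors on $\Omega$.** For $z\in\mathbb R_+^Z$, let

$$
h(z)=\max\{z(S):u(S)=0\}.
$$

Fix $z\in\mathbb R_+^Z$ and a number $x\ge h(z)$. By Lemma 1(a), there is $d\in\mathbb R^B$ such that

$$
d(B_i)=\begin{cases}-x&\text{if } i=0,\\ -h(z)&\text{if } i=1,\\ -z(Z)&\text{if } 2\le i\le c+2,\\ 0&\text{if } c+3\le i\le t.\end{cases}
$$

For $\varepsilon>0$, let $\mu\in\mathbb R^\Omega$ equal $\omega+\varepsilon d$ on $B$ and $\varepsilon z$ on $Z$.

**LEMMA 2.** *For all sufficiently small $\varepsilon>0$, the vector $Q=\mu/\mu(\Omega)$ is a prior. It is admissible at the level $\alpha\in(0,1)$ determined by*

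$$
\frac1\alpha=\frac1{\bar\alpha}+\frac{\varepsilon}{c}\bigl(2x-h(z)-z(Z)\bigr). \tag{6}
$$

*At this level, it covers the following events, where $C\subseteq B$ and $S\subseteq Z$:*

1. *$C\cup S$ whenever $\omega(C)>1$;*
2. *$B_0\cup S$ and $B_1\cup S$ whenever $z(S)>x$;*
3. *$B_i\cup S$ whenever $c+3\le i\le t$ and $z(S)>0$.*

*Proof.* Since $\omega$ is strictly positive, $\mu$ is nonnegative for small $\varepsilon$. By (2),

$$
c\,d(B)=2x-h(z)-(c+1)z(Z).
$$

Hence $\mu(\Omega)$ equals the right-hand side of (6), which exceeds $1$ for small $\varepsilon$. It follows that $Q(E)>\alpha$ if and only if $\mu(E)>1$.

There are finitely many subsets of $B$. For small $\varepsilon$, therefore, $\omega(C)<1$ implies $\mu(C\cup Z)<1$, and $\omega(C)>1$ implies $\mu(C)>1$.

By the definition of $v$, every null event $C\cup S$ has either $\omega(C)<1$ or $C=B_i$ for some $i$. In the latter case, we use

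$$
\mu(B_i\cup S)-1=\varepsilon\bigl(d(B_i)+z(S)\bigr).
$$

If $B_i\cup S$ is null, the right-hand side is nonpositive:

- for $i\in\{0,1\}$, because $z(S)\le h(z)\le x$;
- for $2\le i\le c+2$, because $z(S)\le z(Z)$;
- for the remaining $i$, because $S=\emptyset$.

Thus $Q$ is admissible. The same formula gives items 2 and 3. ∎

We apply Lemma 2 on each side of $\bar\alpha$. Write $\delta=1/\alpha-1/\bar\alpha$.

*Levels $\alpha\le\bar\alpha$.* For each $S\in\mathcal M(u)$, take $z=\mathbf 1_S$. Since $S$ is minimal, $h(z)=|S|-1$.

- If $\alpha<\bar\alpha$, take $x=|S|-1/4$ and $\varepsilon=2c\delta$.
- If $\alpha=\bar\alpha$, take $x=|S|-1/2$ and any sufficiently small $\varepsilon$.

In both cases, (6) holds and $h(z)\le x<z(S)$. For $\alpha$ close enough to $\bar\alpha$, Lemma 2 gives $|\mathcal M(u)|$ priors admissible at $\alpha$.

Every $u$-non-null subset of $Z$ contains a member of $\mathcal M(u)$. Every nonempty subset of $Z$ meets a member of $\mathcal M(u)$, because $u$ has no dummy state. Hence, these priors together cover all non-null events of the form $B_i\cup S'$, and all events $C\cup S'$ with $\omega(C)>1$.

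*Levels $\alpha>\bar\alpha$.* Let $q=\operatorname{cod}(u)$, and let $z^1,\dots,z^q$ be the weight vectors of weighted capacities whose maximum is $u$. The quota of the $j$th capacity is at least $h(z^j)$. Thus, every $S$ with $u(S)=1$ satisfies

$$
z^j(S)>h(z^j)\quad\text{for some } j.
$$

These finitely many strict inequalities survive small perturbations, so we may take every $z^j$ strictly positive. Since $u(Z)=1$, we then have $h(z^j)<z^j(Z)$.

For each $j$, apply Lemma 2 with

$$
z=z^j,\qquad x=h(z^j),\qquad\varepsilon=\frac{c|\delta|}{z^j(Z)-h(z^j)}.
$$

Again (6) holds. For $\alpha$ close enough to $\bar\alpha$, we obtain $q$ priors admissible at $\alpha$. They too cover all non-null events of the form $B_i\cup S'$, and all events $C\cup S'$ with $\omega(C)>1$.

**Step 4: Conclusion.** Suppose that $c\ne s$. By Lemma 1(b), the events covered in Step 3 are all the non-null events of $v$. By Theorem 1, there is $\eta>0$ such that

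$$
k(v,\alpha)\le|\mathcal M(u)|\ \text{ on }(\bar\alpha-\eta,\bar\alpha],\qquad k(v,\alpha)\le\operatorname{cod}(u)\ \text{ on }(\bar\alpha,\bar\alpha+\eta).
$$

Together with (4) and (5), this proves the theorem. ∎

### A.3. Proof of Corollary 1

Take a graph that is the disjoint union of $q-1$ single edges and a star with $p-q+1$ edges. Let $Z$ be its vertex set, and let $u(S)=1$ if and only if $S$ contains an edge. Then $u$ has no dummy state and $|\mathcal M(u)|=p$.

Each of the $q$ components is a star. For a star with $r$ leaves, give weight $r$ to the center, weight $1$ to each leaf, and weight $0$ to all other vertices. An event has weight above $r$ if and only if it contains an edge of that star. Hence $\operatorname{cod}(u)\le q$.

Conversely, suppose that a weighted capacity bounded above by $u$ accepts two edges $\{a,b\}$ and $\{a',b'\}$ from different components. Adding their weights shows that it also accepts $\{a,a'\}$ or $\{b,b'\}$. Both events are $u$-null, which is a contradiction. Hence $\operatorname{cod}(u)=q$.

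Every rational level other than $1/2$ has the form $c/(c+s)$ with $c\ne s$. Theorem 2 now gives the result. ∎

### A.4. Proof of Corollary 2

Let $n=m-15$. On $n$ states, let $u(S)=1$ if and only if $|S|\ge\lfloor n/2\rfloor$. This capacity is weighted, has no dummy state, and has $\binom n{\lfloor n/2\rfloor}$ minimal non-null events.

Apply Theorem 2 with $(c,s)=(1,2)$, which adds $5+10=15$ states. The resulting capacity $v$ has the stated fall at $1/3$. It is weighted because one prior represents it just above $1/3$.

For the converse, the minimal non-null events of any binary capacity form an antichain. By Sperner's (1928) theorem, an antichain on $m$ states has at most $\binom m{\lfloor m/2\rfloor}$ members. By (1), every finite value of $k$ lies between $1$ and this number. Both binomial coefficients in the statement are $\Theta(2^m/\sqrt m)$. ∎

### A.5. Proof of Theorem 3

*Part (i).* Sufficiency follows from Corollary 1. The level of any fall is rational by Proposition 1. To exclude $1/2$, we prove the following claim.

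> If $k(v,\alpha)<\infty$ for some $\alpha<1/2$ and $k(v,\gamma)=1$ for some $\gamma>1/2$, then $k(v,\cdot)=1$ on a neighborhood of $1/2$.

Since some prior is admissible at $\alpha<1/2$, the complement of every null event is non-null. Let $Q$ represent $v$ at $\gamma$, and let $E_0$ maximize $Q$ among the null events. Then

$$
1-Q(E_0)=Q(\Omega\setminus E_0)>\gamma>1/2,
$$

so $Q(E_0)<1/2$. At every level in $(Q(E_0),\gamma]$, the prior $Q$ is admissible and covers all non-null events. This proves the claim, and hence part (i).

*Part (ii).* On $p$ states, let $u(S)=1$ if and only if $S\ne\emptyset$. Then $|\mathcal M(u)|=p$ and $\operatorname{cod}(u)=1$. Construct $v$ as in Section A.2 with $c=s=2$, so that $t=6$ and $\bar\alpha=1/2$.

Step 3 supplies $p$ admissible priors at each level just below $1/2$, and one at each level just above it. By Lemma 1(b), they cover all non-null events except possibly those of the form $(B\setminus B_i)\cup S$. We cover these with one more prior.

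Let $\xi=1/4$ for levels below $1/2$ and $\xi=2/5$ for levels above it. By Lemma 1(a), choose $d\in\mathbb R^B$ with $d(B_0)=-1$ and $d(B_i)=-\xi$ for all $i\in T$. By (2), $d(B)=1-3\xi$. Therefore,

$$
d(B\setminus B_0)=2-3\xi>0,\qquad d(B\setminus B_i)=1-2\xi>0\quad(i\in T).
$$

Let $\mu$ equal $\omega+\varepsilon d$ on $B$ and zero on $Z$. For small $\varepsilon>0$, it is nonnegative and gives every null event mass below $1$. It gives each $B\setminus B_i$ mass above $1$, because $\omega(B\setminus B_i)=2-1=1$.

After normalization, $\mu$ is therefore an admissible prior covering the remaining events at the level

$$
\frac{1}{2+\varepsilon(1-3\xi)}.
$$

As $\varepsilon$ varies, these levels fill a left neighborhood of $1/2$ when $\xi=1/4$, and a right neighborhood when $\xi=2/5$.

Combining this with (4), we obtain $p\le k(v,\alpha)\le p+1$ just below $1/2$ and $k(v,\alpha)\le2$ just above it. The claim in part (i) excludes the value $1$ above $1/2$. By Proposition 1, $k(v,\cdot)$ is constant on a small interval on each side of $1/2$. ∎

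### A.6. Proof of Proposition 2

Assume that the right-hand side is finite. Let $\mathcal P$ and $\mathcal P'$ be smallest representing sets at $\alpha$ and $\gamma$. Write $\beta=\lambda\alpha+(1-\lambda)\gamma$ with $\lambda\in(0,1)$, and consider

$$
\{\lambda Q+(1-\lambda)Q':Q\in\mathcal P,\ Q'\in\mathcal P'\}.
$$

Every prior in this set is admissible at $\beta$. A non-null event is covered at $\alpha$ by some $Q\in\mathcal P$ and at $\gamma$ by some $Q'\in\mathcal P'$. Their mixture covers it at $\beta$. By Theorem 1, the set represents $v$ at $\beta$, and it has at most $|\mathcal P|\,|\mathcal P'|$ members. ∎
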